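\documentclass[reqno,12pt]{amsart}

\usepackage{a4wide}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\dimA}{\dim_{\mathrm A}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp dimension bounds for extension domains]
{Sharp dimension bounds for the boundary of\\ planar Sobolev extension domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to absolute constants, the smallest possible codimension of the boundary of a bounded simply-connected planar $W^{1,p}$-extension domain. In terms of the constant $C$ in the curve condition for $1<p<2$, it is $\max\{C^{-1},((2-p)C)^{-1/(p-1)}\}$. In terms of the norm $\Lambda$ of the extension operator, it is $1/\Lambda$ for every $1\le p\le\infty$. The second bound holds for each boundary component of any bounded planar extension domain. One family of examples shows that both bounds are sharp.
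\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A standard way to bound the dimension of a set from above is to find holes in it. If a planar set has one hole of relative size $\eps$ at every point and scale, then its codimension is at least of order $\eps^2$. If it has about $1/\eps$ such holes, for instance because a corridor of relative width $\eps$ passes by, then the codimension is at least of order $\eps$. It is enough for the holes to appear at a fixed proportion of the scales. Estimates of this kind were developed by Koskela and Rohde \cite{KR} and by Nieminen \cite{N} under the names of mean porosity and weak mean porosity. Lu\v{c}i\'c, Rajala and Takanen \cite{LRT} applied them to boundaries of Sobolev extension domains. The purpose of this paper is to find the optimal form of their result.
\medskip

A domain $\Omega\subset\R^2$ is a \emph{$W^{1,p}$-extension domain} if there is a bounded operator $E\colon W^{1,p}(\Omega)\to W^{1,p}(\R^2)$ with $Eu|_\Omega=u$ for all $u$. Let $1<p<2$ and let $\Omega$ be bounded and simply-connected. By a theorem of Koskela, Rajala and Zhang \cite{KRZ}, $\Omega$ is a $W^{1,p}$-extension domain exactly when it satisfies the following \emph{curve condition} with some constant $C$: any $z_1,z_2\in\R^2\setminus\Omega$ are the endpoints of a rectifiable curve $\gamma\subset\R^2\setminus\Omega$ with
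\begin{equation}\label{eq:curve}
 \int_\gamma\dist(z,\partial\Omega)^{1-p}\,\d s(z)\le C\|z_1-z_2\|^{2-p}.
\end{equation}
The main theorem of \cite{LRT} says that \eqref{eq:curve} implies $\dimH(\partial\Omega)\le2-M/C$ with an absolute constant $M>0$. The snowflake examples of \cite{LRT} satisfy $\dimH(\partial\Omega)\ge2-M'/((2-p)C)$. As pointed out there, this leaves a gap of a factor $1/(2-p)$. Since \eqref{eq:curve} forces $C\ge1/(2-p)$, the upper bound tends to $2$ as $p\to2$ even for a disc.

We close the gap, and it turns out that neither of the two expressions is the right one for all $p$ and $C$. Set
\[
 \Theta(p,C)\coloneqq\max\left\{\frac1C,\ \frac1{((2-p)C)^{1/(p-1)}}\right\}.
\]
Our upper bounds hold for the Assouad dimension $\dimA$, which dominates the Hausdorff and upper Minkowski dimensions of a compact set.

\begin{theorem}\label{thm:curve}
There is an absolute constant $M>0$ with the following property. If $1<p<2$ and a bounded simply-connected domain $\Omega\subset\R^2$ satisfies \eqref{eq:curve}, then
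\[
 \dimA(\partial\Omega)\le2-M\,\Theta(p,C).
\]
\end{theorem}

The constant $C$ is tied to the range $1<p<2$ and to simple connectivity, and it measures the extension property only indirectly. One would rather have a bound in terms of the extension operator itself. For $1\le p\le\infty$, we say that $\Omega$ has \emph{extension constant} $\Lambda\ge1$ if, for some $\beta<\infty$, every $u\in W^{1,p}(\Omega)$ has an extension $U\in W^{1,p}_{\mathrm{loc}}(\R^2)$ with
\begin{equation}\label{eq:ext}
 \|\nabla U\|_{L^p(\R^2)}\le\Lambda\|\nabla u\|_{L^p(\Omega)}+\beta\|u\|_{L^p(\Omega)}.
\end{equation}
For $\Lambda$ one may take the norm of any extension operator, either on $W^{1,p}$ or on the homogeneous space $L^{1,p}$ with seminorm $\|\nabla u\|_{L^p}$.

\begin{theorem}\label{thm:norm}
There is an absolute constant $M>0$ with the following property. If $1\le p\le\infty$ and a bounded domain $\Omega\subset\R^2$ has extension constant $\Lambda$, then every connected component $\Gamma$ of $\partial\Omega$ satisfies
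\[
 \dimA(\Gamma)\le2-\frac M\Lambda.
\]
In particular, $\dimA(\partial\Omega)\le2-M/\Lambda$ if $\Omega$ is simply-connected or finitely connected.
\end{theorem}

In Section \ref{sec:examples} we prove that in both theorems only the value of the absolute constant $M$ can be improved, even for the Hausdorff dimension. We do not try to optimize $M$. The second term of $\Theta$ is the larger one precisely when $C<(2-p)^{-1/(2-p)}$. As long as $(2-p)C\le2^{1/(2-p)}$, the quantity $\Theta$ is comparable to $1/((2-p)C)$, so Theorem \ref{thm:curve} gains the whole missing factor. For $C\ge(2-p)^{-1/(2-p)}$ it is instead the examples that improve by this factor.

The closest earlier result to Theorem \ref{thm:norm} that we know of comes from combining \cite{LRT} with the quantitative curve condition of Garc\'ia-Bravo, Rajala and Takanen \cite[Theorem 1.3]{GRT2}. For $1<p<2$, simply-connected $\Omega$, the homogeneous norm $\|E\|$ and any $\eta>0$, it bounds the codimension from below by
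\[
 c(p,\eta)\,\|E\|^{-\frac{4+4p-p^2}{2-p}-\eta}.
\]
Here the power of $1/\|E\|$ exceeds $7$ and blows up as $p\to2$. The difficulty of turning a bound in terms of $C$ into a sharp bound in terms of $\|E\|$ is noted, for the set of two-sided boundary points, in \cite{GRT1}. For $p=2$ the bounded simply-connected extension domains are the quasidiscs (see \cite{J}), for which Astala \cite{A} and Smirnov \cite{Sm} proved explicit dimension bounds in terms of the quasiconformal dilatation. Theorem \ref{thm:norm} cannot hold for the whole boundary of an arbitrary planar domain, and it has no analogue for topological balls in $\R^3$; see the introduction and Theorem 1.2 of \cite{GRT2}.

Theorem \ref{thm:curve} is proved by adding an averaging over $1/(2-p)$ consecutive scales to the argument of \cite{LRT}. The proof of Theorem \ref{thm:norm} uses no geometric characterization of extension domains. We count the components of $\Omega$ that cross thin strips, and show that each of them either splits into very many at the next scale or comes with a corridor of relative width about $1/\Lambda$.

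\section{Preliminaries}\label{sec:preli}

We write $a\lesssim b$ if $a\le cb$ for an absolute constant $c$, and $a\approx b$ if $a\lesssim b\lesssim a$. In particular, implicit constants never depend on $p$. We use the convention $1/\infty=0$. The Euclidean and maximum norms on $\R^2$ are $\|\cdot\|$ and $\|\cdot\|_\infty$, and $\dist_\infty$ is the distance in the latter. The area of $A\subset\R^2$ is $|A|$, its open $r$-neighbourhood is $B(A,r)$, and $\mathcal H^1$ denotes length. Squares and rectangles have sides parallel to the axes.

The \emph{Assouad dimension} of a compact set $F\subset\R^2$ is the infimum of those $s$ for which there is $N$ such that, for all $x\in F$ and $0<r<R$, the set $F\cap B(x,R)$ can be covered by $N(R/r)^s$ balls of radius $r$. Comparing areas shows that $\dimA(F)\le2-\theta$, where $0<\theta\le2$, provided that for some $N,R_0>0$
\begin{equation}\label{eq:assouad}
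 |B(x,R)\cap B(F,tR)|\le Nt^\theta R^2\qquad\text{for all }x\in F,\ 0<R\le R_0,\ 0<t\le1.
\end{equation}

We use the following classical facts of plane topology, see for instance \cite{Ne}. A continuum is a compact connected set.
\begin{enumerate}
\item[(T1)] If $F$ is a component of the complement of a domain in the sphere $\mathbb S^2$, then $\mathbb S^2\setminus F$ and $\partial F$ are connected. In particular, the boundary of a bounded simply-connected planar domain is a continuum.
\item[(T2)] A component of a compact set has arbitrarily small neighbourhoods that are both open and closed relative to that set.
\item[(T3)] If a continuum $F$ is not contained in a closed square $Q$, then each component of $F\cap Q$ meets $\partial Q$.
\item[(T4)] In a closed rectangle, a continuum joining the vertical sides meets every path joining the horizontal sides.
\end{enumerate}

\subsection{Mean porosity on circles}

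Let $F\subset\R^2$ be a continuum with more than one point, and let $0<\eps\le1$. Put
\[
 m(x,t)\coloneqq\max_{z\in\partial B(x,t)}\dist(z,F).
\]
For $x\in F$ and $r>0$, we call the pair $(x,r)$ \emph{$\eps$-porous} if there is $y\in F\cap B(x,r)$ with
\[
 \mathcal H^1\big(\{t\in(0,r):m(y,t)\ge\eps r\}\big)\ge r/32.
\]
We call $F$ \emph{$\eps$-mean porous on circles} if there are $R_0>0$ and $n_0$ such that, whenever $x\in F$, $R\le R_0$ and $n\ge n_0$, at least $n/4$ of the pairs $(x,2^{-j}R)$, $0\le j<n$, are $\eps$-porous.

The next lemma is a version for the Assouad dimension of the estimates in \cite{KR,N}. The proof is the duality argument used by Fefferman and Stein \cite{FS} for Marcinkiewicz integrals. Such integrals were applied to dimensions of boundaries by Jones and Makarov \cite{JM}.

\begin{lemma}\label{lma:porous}
If $F$ is $\eps$-mean porous on circles, then $2-\dimA(F)\gtrsim\eps$.
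\end{lemma}

\begin{proof}
We may assume that $R_0<\diam(F)/2$. We verify \eqref{eq:assouad} for a ball $B(x_0,R)$, rescaled so that $R=1$. Let $r_j=2^{-j}$ and
\[
 H_j\coloneqq\{z\in B(x_0,4):\eps r_j/2<\dist(z,F)\le\eps r_j\},\qquad
 \Phi(z)\coloneqq\sum_{j\ge0}\frac{|H_j\cap B(z,3r_j)|}{r_j^2}.
\]
The sets $H_j$ are disjoint. For $q\ge2$ and $q'=q/(q-1)$, the Hardy--Littlewood maximal operator $\mathcal M$ has norm $\lesssim q$ on $L^{q'}(\R^2)$, see \cite[Chapter I]{St}. Hence for $g\ge0$
\[
 \int\Phi g\le9\pi\sum_j\int_{H_j}\mathcal Mg\le9\pi\int_{B(x_0,4)}\mathcal Mg\lesssim q\|g\|_{L^{q'}}.
\]
Thus $\|\Phi\|_{L^q}\le c_1q$ with $c_1$ absolute. Chebyshev's inequality with $q=s/(ec_1)$ gives
\begin{equation}\label{eq:tail}
 |\{\Phi\ge s\}|\le\exp(-s/(ec_1))\qquad\text{for }s\ge2ec_1.
\end{equation}

Let $n\ge n_0$, $z\in B(x_0,1)$ and $x\in F$ with $\|z-x\|<2^{-n}$. Suppose that $j<n$ and that $(x,r_j)$ is $\eps$-porous, with $y$ as in the definition. Each circle $\partial B(y,t)$ with $t<r_j$ lies in $B(x_0,4)\cap B(z,3r_j)$, and it meets $F$ because $F$ is connected. If $m(y,t)\ge\eps r_j$, then the circle meets $H_j$ in length at least $\eps r_j/2$, since the distance to $F$ is $1$-Lipschitz. Integrating in $t$, we get $|H_j\cap B(z,3r_j)|\ge\eps r_j^2/64$. Therefore $\Phi\ge\eps n/256$ on $B(x_0,1)\cap B(F,2^{-n})$. By \eqref{eq:tail}, the bound \eqref{eq:assouad} holds with $\theta\approx\eps$ and with $N$ depending only on $\eps$ and $n_0$.
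\end{proof}

\section{Mean porosity of the boundary under the curve condition}\label{sec:curve}

In this section we prove Theorem \ref{thm:curve} by applying Lemma \ref{lma:porous} to $F=\partial\Omega$. The two terms of $\Theta$ come from the two values of $\eps$ in the following result.

\begin{theorem}\label{thm:porous}
Let $1<p<2$ and let $\Omega\subset\R^2$ be a bounded simply-connected domain satisfying \eqref{eq:curve}. Then $(2-p)C\ge1$, and $\partial\Omega$ is $\eps$-mean porous on circles both for
\[
 \eps=\eps_1\coloneqq(32(2-p)C)^{-1/(p-1)}\qquad\text{and for}\qquad\eps=\eps_2\coloneqq2^{-10}/C.
\]
\end{theorem}

The part concerning $\eps_2$ is the argument of \cite[Theorem 3.2]{LRT}. We include it because we need the conclusion in the present form.

\begin{proof}
If a rectifiable curve $\gamma$ starts at $x$ and reaches $\partial B(x,R)$, then it meets every smaller concentric circle, and so
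\begin{equation}\label{eq:coarea}
 \int_0^Rm(x,t)^{1-p}\,\d t\le\int_\gamma\dist(z,\partial\Omega)^{1-p}\,\d s(z).
\end{equation}
Let $x\in\partial\Omega$ and $R<\diam(\Omega)/2$. By (T1) there is a boundary point at distance $R$ from $x$. Joining the two by \eqref{eq:curve}, we obtain
\begin{equation}\label{eq:radial}
 \int_0^Rm(x,t)^{1-p}\,\d t\le CR^{2-p}.
\end{equation}
Since $m(x,t)\le t$, this shows that $(2-p)C\ge1$.

Consider first $\eps_1$. Let $N=\lfloor1/(2-p)\rfloor\ge1/(2(2-p))$ and $r_j=2^{-j}R$. For $0\le j<N$ we have $r_j^{2-p}\ge R^{2-p}/2$. If such a pair $(x,r_j)$ is not $\eps_1$-porous, then $m(x,t)<\eps_1r_j$ on a subset of $(r_j/2,r_j)$ of length at least $r_j/4$. This subset contributes at least $\eps_1^{1-p}R^{2-p}/8$ to the integral in \eqref{eq:radial}. The number of these indices $j$ is therefore at most
\[
 8C\eps_1^{p-1}=\frac1{4(2-p)}\le\frac N2.
\]
Apply this with $R,2^{-N}R,2^{-2N}R,\dots$ in place of $R$. For $n\ge N$, at least $\lfloor n/N\rfloor N/2\ge n/4$ of the first $n$ scales are then $\eps_1$-porous.

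Now let $\eps=\eps_2$. We show that every pair $(x,r)$ with $x\in\partial\Omega$ and $r<\diam(\Omega)/2$ is $\eps$-porous.
\smallskip

\noindent\textsc{Case 1:} $m(x,t)\ge\eps r$ for all $t\in(r/4,r/2)$. Then we can take $y=x$.
\smallskip

\noindent\textsc{Case 2:} $m(x,t_0)<\eps r$ for some $t_0\in(r/4,r/2)$. Divide $\partial B(x,t_0)$ into arcs of length at most $\eps r$ by cyclically ordered points $y_i$, and pick $w_i\in\partial\Omega\cap B(y_i,\eps r)$. Join $w_i$ to $w_{i+1}$ by a curve $\gamma_i$ satisfying \eqref{eq:curve}. Suppose that $\gamma_i\subset B(w_i,r/16)\subset B(y_i,r/8)$ for all $i$. Then these curves form a loop in $B(x,r)\setminus\Omega$ that winds once around each point of $B(x,r/8)$. This is impossible, because $\Omega$ is connected and meets both $B(x,r/8)$ and $\R^2\setminus B(x,r)$. So some $\gamma_i$ leaves $B(w_i,r/16)$, and \eqref{eq:coarea} gives
\[
 \mathcal H^1\big(\{t\in(0,r/16):m(w_i,t)<\eps r\}\big)\le(\eps r)^{p-1}C(3\eps r)^{2-p}\le3C\eps r\le r/32.
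\]
Thus we can take $y=w_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
If $p\ge3/2$, then $\eps_1\ge2^{-10}((2-p)C)^{-1/(p-1)}$. If $p\le3/2$, then $((2-p)C)^{-1/(p-1)}\le((2-p)C)^{-1}\le2/C$. In both cases $\max\{\eps_1,\eps_2\}\ge2^{-11}\Theta(p,C)$, and Lemma \ref{lma:porous} applies.
\end{proof}

\section{Channels and the norm of the extension operator}\label{sec:norm}

In this section we prove Theorem \ref{thm:norm}. It will follow by scaling from the next estimate, in which the measure $\d\nu\coloneqq e^{-\|z\|}\,\d z$ serves to localize.

\begin{theorem}\label{thm:volume}
Let $1\le p\le\infty$, and let $\Omega\subset\R^2$ be a possibly unbounded domain whose boundary is a continuum of diameter at least $100$. Suppose that \eqref{eq:ext} holds with $\beta\le10^{-3}$. Then, with an absolute constant $c>0$,
\[
 \nu(B(\partial\Omega,r))\lesssim\Lambda r^{c/\Lambda}\qquad\text{for all }0<r\le1.
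\]
\end{theorem}

Until the end of its proof, $\Omega$ is as in Theorem \ref{thm:volume}. For integers $k\ge0$ put
\[
 r_k\coloneqq7^{-k},\qquad\delta_k\coloneqq10^{-6}r_k/\Lambda.
\]
A \emph{strip of level $k$} is a set $S=I\times\R$ with $I=(ir_k,(i+1)r_k)$ and $i\in\Z$. A \emph{channel of level $k$} is a component $W$ of $\Omega\cap S$ whose projection to the first axis is all of $I$ and whose projection to the second axis has length at most $1$. The \emph{children} of $W$ are the channels of level $k+1$ contained in $W$. A \emph{crosscut} of $W$ is a component of the intersection of $W$ with a vertical line.

Every channel $W$ is simply-connected. Indeed, a Jordan curve in $W$ misses $\partial\Omega$ and is too small to surround it. Its inside therefore lies in $\Omega\cap S$, and hence in $W$.

To record holes on both sides of the boundary, we use the function
\[
 b(x,y)\coloneqq\inf\{s>0:\text{exactly one of }(x,y)\text{ and }(x,y-s)\text{ lies in }\Omega\}.
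\]
It is semicontinuous on $\Omega$ and on $\R^2\setminus\Omega$, and $b\ge\dist(\cdot,\partial\Omega)$. Thus the \emph{layers}
\[
 L_k\coloneqq\{\delta_k/7<b\le\delta_k\}
\]
are disjoint Borel sets with $L_k\subset B(\partial\Omega,r_k)$.

For a channel $W\subset I\times\R$ of level $k$ and $x\in I$, let
\[
 \tau_W(x)\coloneqq\sup\{y:(x,y)\in W\},\qquad J_x\coloneqq\{x\}\times(\tau_W(x),\tau_W(x)+\delta_k].
\]
We call $x$ \emph{free} if $J_x\cap\Omega=\emptyset$. In that case $b(x,y)=y-\tau_W(x)$ on $J_x$. Let $W^+$ be the union of $W$ and the segments $J_x$ with $x$ free. It is a Borel set, since $\tau_W$ is lower semicontinuous and $\Omega$ is open. The next lemma is the only place in the proof of Theorem \ref{thm:volume} where the extension property is used.

\begin{lemma}\label{lma:channel}
Let $W$ be a channel of level $k$.
\begin{enumerate}
\item[(i)] If $W'\ne W$ is a channel of level $k$, then $|W^+\cap(W')^+|=0$.
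\item[(ii)] $|W^+|\gtrsim r_k^2/\Lambda$.
\item[(iii)] If $W$ has at most $100$ children, then $|W^+\cap L_k|\gtrsim r_k^2/\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r=r_k$, $h=r/7$ and $\delta=\delta_k$, so that $\delta h\approx r^2/\Lambda$. Let $S=I\times\R$ be the strip of $W$, and let $S_j=I_j\times\R$, $1\le j\le7$, be the strips of level $k+1$ in $S$, from left to right. Note that $\Omega\cap\partial W\subset\partial S$. Hence
\[
 u_0\coloneqq\dist(\cdot,\partial S)\,\chi_W
\]
is locally Lipschitz in $\Omega$ and belongs to $W^{1,p}(\Omega)$. Recall also that a Sobolev extension of a continuous function $u$ on $\Omega$ has a representative which, on almost every vertical line, is locally absolutely continuous and equals $u$ at all points of $\Omega$.

Suppose that $W^+$ and $(W')^+$ share a point $(x,y)$. This point is outside $\Omega$, so $\tau_W(x)=y-b(x,y)=\tau_{W'}(x)$. On the vertical line through it, $u_0$ is a positive constant on $W$ and is zero on $W'$. Thus $u_0$ has no continuous extension to this line. This can happen only for a null set of $x$, which proves (i).

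For the other two parts we use the following claim.
\smallskip

\noindent\textsc{Claim.} \emph{Suppose that there is a locally Lipschitz $u\colon\Omega\to[0,r]$ with}
\[
 u=0\text{ on }\Omega\setminus W,\quad u\ge h/2\text{ on }W\cap S_4,\quad\|\nabla u\|\le1\text{ a.e.},\quad|\{\nabla u\ne0\}|\le10^4\delta h.
\]
\emph{Then the set of free points has length at least $h/2$, and so $|W^+\cap L_k|\ge\frac37\delta h$.}
\smallskip

Let $U$ be an extension of $u$ satisfying \eqref{eq:ext}. For almost every non-free $x\in I_4$ we have $U(x,\tau_W(x))\ge h/2$, while $U$ vanishes at some point of $J_x$. If the claim fails, then these $x$ form a set of length at least $h/2$. The set $G=\bigcup_{x\in I_4}J_x$ has area $\delta h\le r^2$, and $|W|\le r\le1$. So Fubini's theorem and H\"older's inequality give
\begin{align*}
 \frac{h^2}4\le\int_G\|\nabla U\|&\le(\delta h)^{1-1/p}\left(\Lambda(10^4\delta h)^{1/p}+10^{-3}r^{1+1/p}\right)\\
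 &\le10^4\Lambda\delta h+10^{-3}r^2=0.119\,h^2.
\end{align*}
This contradiction proves the claim.

If $|W|\ge\delta h$, then (ii) is clear. Otherwise it follows from the claim with $u=u_0$. For (iii) we consider two cases.
\smallskip

\noindent\textsc{Case 1:} The set of $x\in I$ over which $W$ has a crosscut longer than $\delta$ has length at least $h/2$. Each such crosscut meets $L_k$ in length $\frac67\delta$, so $|W\cap L_k|\ge\frac37\delta h$.
\smallskip

\noindent\textsc{Case 2:} That set has length less than $h/2$. We construct a function $u$ as in the claim. Call a child of $W$ \emph{outer} if it lies in $S_1\cup S_7$, and \emph{inner} if it lies in $S_3\cup S_5$. Let $S'$ be the open strip between $S_2$ and $S_6$. We make two observations.
\begin{enumerate}
\item[(a)] If $\zeta\in\Omega\cap\partial W$, then all points of $W$ near $\zeta$ lie in one outer child. Indeed, they form a half-disc in $S_1$ or $S_7$, and a path in $W$ from this half-disc to $S_4$ reaches the other side of that strip. Such points $\zeta$ exist, because $\Omega$ is connected and $W\ne\Omega$.
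\item[(b)] Every $z\in W\cap S_4$ is joined within $W\cap S'$ to an inner child. Indeed, a path in $W$ from $z$ to $S_1$ crosses $S_3$ or $S_5$ before it first leaves $S'$.
\end{enumerate}

Fix an inner child $V$ and an outer child $V'$. Assume that $V'\subset S_1$; if $V'\subset S_7$, we use the mirror image of the construction below. Take a polygonal path $\gamma\subset W$ from $V'$ to $V$ with no vertical sides. For all but finitely many $x\in I_2$, the signed number of crossings of $\gamma$ with $\{x\}\times\R$, counted positively from left to right, is $1$. So some crosscut on this line has signed crossing number at least $1$. Let $A_x$ be the lowest such crosscut, and let $A$ be the union of those $A_x$ whose length is at most $\delta$. The set $A$ is Borel, because along each side of $\gamma$ the endpoints of the crosscut depend semicontinuously on $x$. By the assumption of Case 2,
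\[
 |A|\le\delta h\qquad\text{and}\qquad\int_\gamma\chi_A\,\d x\ge h/2.
\]
On every open rectangle contained in $W$, the function $\chi_A$ depends only on $x$. Thus the form $\chi_A\,\d x$ has Lipschitz primitives locally. Since $W$ is simply-connected, it has a primitive $u_{V,V'}$ on all of $W$. This primitive is locally constant in $W\cap(S_1\cup S'\cup S_7)$. After adding a constant, $u_{V,V'}=0$ on $V'$ and $u_{V,V'}\ge h/2$ on $V$.

On $W$, let $u$ be the truncation to $[0,h/2]$ of
\[
 \max_{V\text{ inner}}\ \min_{V'\text{ outer}}u_{V,V'},
\]
and let $u=0$ on $\Omega\setminus W$. Then $u=0$ on every outer child, so $u$ is locally Lipschitz in $\Omega$ by (a). Also $u=h/2$ on every inner child, so $u=h/2$ on $W\cap S_4$ by (b). Almost everywhere, $\nabla u$ is either zero or one of the gradients $\nabla u_{V,V'}$, and there are at most $10^4$ pairs $(V,V')$. Hence the claim applies and gives (iii).
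\end{proof}

We count the channels with weights. Set
\[
 \omega(W)\coloneqq\inf_{z\in W}e^{-\|z\|},\qquad a_k\coloneqq r_k^2\sum_{W\text{ of level }k}\omega(W).
\]
Let $a_k'$ be defined in the same way with the two coordinates interchanged. These counts control the size of the boundary.

\begin{lemma}\label{lma:count}
For every $k\ge0$ we have $\nu(B(\partial\Omega,r_k))\lesssim a_k+a_k'+r_k$.
\end{lemma}

\begin{proof}
Write $r=r_k$, and let $Z$ be a maximal subset of $\partial\Omega$ that is $20r$-separated in the maximum norm. Then
\[
 \nu(B(\partial\Omega,r))\lesssim r^2\sum_{z\in Z}e^{-\|z\|}.
\]
For $z\in Z$, let $K_z$ be the component of $\partial\Omega\cap(z+[-4r,4r]^2)$ containing $z$. By (T3), one of its coordinate projections has length at least $4r$, and so contains an interval $[ir,(i+3)r]$ with $i\in\Z$. By symmetry it suffices to treat those $z$ for which this is the first projection. We assign each of them to one such $i$.

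Fix $i$ and put $\Sigma=(ir,(i+3)r)\times\R$. Let $z_1,\dots,z_N$ be the points assigned to $i$, ordered by their second coordinates $y_1,\dots,y_N$. Their first coordinates differ by at most $8r$, so $y_{n+1}-y_n\ge20r$. By (T4) applied to $K_{z_n}$,
\begin{equation}\label{eq:barrier}
 \text{no path in }\Omega\cap\Sigma\text{ joins the heights }y_n-5r\text{ and }y_n+5r.
\end{equation}
Call $z_n$ \emph{regular} if $1<n<N$ and $y_{n+1}-y_{n-1}\le1/2$. An interval of length $1/2$ contains the heights of at most two non-regular points assigned to $i$. Hence the sum of $r^2e^{-\|z\|}$ over the non-regular points, for all $i$ together, is $\lesssim r^2\sum_{i\in\Z}e^{-|i|r/2}\lesssim r$.

Let $z_n$ be regular, which forces $40r\le1/2$. Since $K_{z_n}\subset\partial\Omega$ meets the open middle third of $\Sigma$, there is a point $w_n\in\Omega$ in this middle third with $\|w_n-z_n\|_\infty<5r$. Let $O_n$ be the component of $\Omega\cap\Sigma$ containing $w_n$. By \eqref{eq:barrier}, $O_n$ lies between the heights $y_{n-1}-5r$ and $y_{n+1}+5r$, which differ by less than $1$. In particular, $O_n\ne O_{n'}$ for $n'\ge n+2$, and $O_n\ne\Omega$. Follow a path in $\Omega$ from $w_n$ until it first leaves $O_n$. It does so at a point of $\partial\Sigma$, after crossing the left or the right third of $\Sigma$. Therefore $O_n$ contains a channel $W$ of level $k$ in one of these two strips, and $\omega(W)\gtrsim e^{-\|z_n\|}$.

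A given channel arises in this way from at most two values of $i$, and for each of them from at most two values of $n$. So the regular points contribute $\lesssim a_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
On $W^+$ we have $e^{-\|z\|}\gtrsim\omega(W)$. Thus parts (i) and (ii) of Lemma \ref{lma:channel} give $a_k\lesssim\Lambda\nu(\R^2)\lesssim\Lambda$ for all $k$. By parts (i) and (iii), the channels with at most $100$ children contribute $\lesssim\Lambda\nu(L_k)$ to $a_k$. Each child $V$ of $W$ has $\omega(V)\ge\omega(W)$, and $r_k^2=49r_{k+1}^2$. So the other channels contribute at most $\frac{49}{100}a_{k+1}$. Hence, with $c_2$ absolute,
\[
 a_k\le c_2\Lambda\,\nu(L_k)+\tfrac12a_{k+1}.
\]
As the sequence $(a_k)$ is bounded, iteration gives $a_k\le c_2\Lambda\sum_{i\ge k}2^{k-i}\nu(L_i)$. The layers are disjoint, and therefore
\[
 \sum_{k\ge j}a_k\le2c_2\Lambda\sum_{i\ge j}\nu(L_i)\le2c_2\Lambda\,\nu(B(\partial\Omega,r_j)).
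\]
The same holds for $a_k'$. Put $v_k=\nu(B(\partial\Omega,r_k))+r_k$ and $T_j=\sum_{k\ge j}v_k$. By Lemma \ref{lma:count}, there is an absolute $c_3\ge2$ with $T_j\le c_3\Lambda v_j$ for all $j$. Consequently $T_0\lesssim\Lambda$ and
\[
 T_{j+1}=T_j-v_j\le\Big(1-\frac1{c_3\Lambda}\Big)T_j.
\]
It follows that $v_j\le T_j\lesssim\Lambda\exp(-j/(c_3\Lambda))$, which proves the theorem.
\end{proof}

To treat one boundary component of a general domain, we fill in the other components of the complement.

\begin{lemma}\label{lma:fill}
Let $\Omega\subset\R^2$ be a bounded domain with extension constant $\Lambda$, and let $\Gamma$ be a component of $\partial\Omega$. Then $\Gamma$ is the boundary of a domain $D\supset\Omega$ with extension constant $\Lambda+1$.
\end{lemma}

\begin{proof}
Let $F$ be the component of $\mathbb S^2\setminus\Omega$ containing $\Gamma$, and let $D=\R^2\setminus F$. We have $\Gamma\subset\partial F\subset\partial\Omega$. So by (T1), $D$ is a domain and $\partial D=\Gamma$. By (T2), we can split $\mathbb S^2\setminus\Omega$ into disjoint compact sets $F_n\supset F$ and $F_n'$, with $F_n$ within spherical distance $1/n$ of $F$.

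Let $u\in W^{1,p}(D)$, and let $U$ extend $u|_\Omega$ as in \eqref{eq:ext}. The function $(u-U)\chi_{F_n'}$ equals $u-U$ on the open set $\R^2\setminus F_n$, and it vanishes on the open set $\R^2\setminus F_n'$. These two sets cover the plane. Hence the function belongs to $W^{1,p}_{\mathrm{loc}}(\R^2)$, with gradient $(\nabla u-\nabla U)\chi_{F_n'}$. Let $n\to\infty$. By dominated convergence in $L^1_{\mathrm{loc}}$, the extension $U+(u-U)\chi_{D\setminus\Omega}$ of $u$ has weak gradient $\chi_D\nabla u+\chi_F\nabla U$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
We may assume that $\Gamma$ is not a point. Let $D$ be given by Lemma \ref{lma:fill}. For $x\in\Gamma$ and $R>0$, the domain $(D-x)/R$ satisfies \eqref{eq:ext} with the constants $2\Lambda$ and $\beta R$. So Theorem \ref{thm:volume} applies to it once $R\le\diam(\Gamma)/100$ and $\beta R\le10^{-3}$. Scaling back, we obtain \eqref{eq:assouad} for $\Gamma$ with $\theta=c/(2\Lambda)$.
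\end{proof}

\section{Examples}\label{sec:examples}

We now show that Theorems \ref{thm:curve} and \ref{thm:norm} are sharp, uniformly in $p$.

\begin{theorem}\label{thm:examples}
There is an absolute constant $M'$ for which the following hold.
\begin{enumerate}
\item Let $1<p<2$. Suppose that some bounded simply-connected domain satisfies \eqref{eq:curve} with the constant $C$, as is the case for all $C\ge M'/(2-p)$. Then there is such a domain with
\[
 \dimH(\partial\Omega)\ge2-M'\,\Theta(p,C).
\]
\item For every $\Lambda\ge M'$ there is a bounded simply-connected domain with
\[
 \dimH(\partial\Omega)\ge2-M'/\Lambda
\]
that has, for all $1\le p\le\infty$, linear extension operators of norm at most $\Lambda$ on $L^{1,p}$ and on $W^{1,p}$.
\end{enumerate}
\end{theorem}

\subsection{Thickened H-trees}

Our domains are neighbourhoods of the classical self-similar H-tree. Extension properties of related tree-shaped domains have been studied before, see for instance \cite{D}. What we need is the precise dependence of the constants on the thickness. The useful feature of the H-tree is that each branch is flanked by corridors of the complement of comparable width.

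\begin{example}\label{ex:tree}
Let $0<\eps\le1/100$, $\lambda=\frac12-5\eps$ and $\mu=1-\lambda$. Let $Q_0=[-1,1]^2$, and let $H\subset Q_0$ be the union of the three open \emph{bars}
\[
 (-\mu-\eps,\mu+\eps)\times(-\eps,\eps),\qquad(\pm\mu-\eps,\pm\mu+\eps)\times(-\mu-\eps,\mu+\eps).
\]
A \emph{cell of generation $k\ge0$} is a square $Q=f(Q_0)$, where $f$ is a composition of $k$ of the four maps $z\mapsto\lambda z+(\pm\mu,\pm\mu)$. Put $H_Q=f(H)$ and
\[
 \Omega\coloneqq\bigcup_QH_Q.
\]
This set has the following properties.
\begin{enumerate}
\item[(i)] $\Omega$ is a bounded simply-connected domain, and $\dimH(\partial\Omega)\ge2-40\eps$.
\item[(ii)] For $1<p<2$, the condition \eqref{eq:curve} holds with a constant $\lesssim\dfrac1\eps+\dfrac{\eps^{1-p}}{2-p}$.
\item[(iii)] For $1\le p\le\infty$, there are linear extension operators of norm $\lesssim1/\eps$ on $L^{1,p}(\Omega)$ and on $W^{1,p}(\Omega)$.
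\end{enumerate}
\end{example}

We first describe $\Omega$ near a cell $Q$ of generation $k$. Write $s_Q=\lambda^k$, $w_Q=\eps\lambda^k$ and $Q[t]=\{z:\dist_\infty(z,Q)<t\}$. The \emph{children} of $Q$ are the four cells of generation $k+1$ in $Q$, and $\hat Q$ denotes the parent of $Q$. In \emph{normalized coordinates}, in which $Q$ becomes $Q_0$, the children make up the set $\{10\eps\le|x|\le1,\ 10\eps\le|y|\le1\}$.

For $Q\ne Q_0$, the \emph{stem} of $Q$ is $T_Q\coloneqq H_{\hat Q}\cap Q[15w_Q]$. In normalized coordinates it is
\[
 (-\eps/\lambda,\eps/\lambda)\times(-1-15\eps,\eps/\lambda)
\]
or the reflection of this rectangle in the first axis. Note that $2<1/\lambda<2.3$. Set $T_{Q_0}=\emptyset$. The other children of $\hat Q$ and the stem of $\hat Q$ are at $\dist_\infty$-distance at least $7.7w_{\hat Q}>15w_Q$ from $Q$. So induction on the generation gives
\begin{equation}\label{eq:local}
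 \Omega\cap Q[15w_Q]=T_Q\cup\bigcup_{P\subset Q}H_P.
\end{equation}

By the \emph{blocks} of $Q$ we mean the following closed rectangles: the four children, the closures of the three bars of $H_Q$, and the closure of the stem, if there is one. From the coordinates above one reads off that
\begin{equation}\label{eq:blocks}
 \text{two blocks either share a square of side }2w_Q\text{ or have }\dist_\infty\text{-distance}>7w_Q.
\end{equation}
Their intersection pattern is a tree: the horizontal bar meets the stem and the vertical bars, and each vertical bar meets two children.

\begin{proof}[Proof of (i)]
Let $Q\ne Q_0$ have generation $k$. By \eqref{eq:local}, the simply-connected open set $H_Q$ meets the union of the other sets $H_P$ of generation at most $k$ exactly in the rectangle $H_Q\cap T_Q$. By van Kampen's theorem, $\Omega$ is an increasing union of simply-connected domains, and so it is one itself.

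Let $K$ be the Cantor set of the points lying in cells of all generations. Clearly $K\subset\overline\Omega$. The set $H_Q$ meets a child $P$ of $Q$ only inside $T_P$, which misses the children of $P$. Hence $K\cap\Omega=\emptyset$ and $K\subset\partial\Omega$. Since $K$ is self-similar with disjoint pieces, its dimension is the similarity dimension \cite{H}:
\[
 \dimH(K)=\frac{\log4}{\log(1/\lambda)}=2+\frac{2\log(1-10\eps)}{\log(1/\lambda)}\ge2-40\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
Write $\alpha=2-p$ and $A=\eps^{-1}+\eps^{\alpha-1}/\alpha$. Note that $A\ge\eps^{-1}+\alpha^{-1}$. We call the integral in \eqref{eq:curve} the \emph{cost} of $\gamma$. Let $\rho(z_1,z_2)$ be the infimum of the costs of rectifiable curves joining $z_1$ and $z_2$ in $\R^2\setminus\Omega$. It suffices to prove that
\begin{equation}\label{eq:goal}
 \rho(z_1,z_2)\lesssim A\|z_1-z_2\|^\alpha.
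\end{equation}
For a cell $Q$, let $D_Q$ be the set of points of $\overline{Q[w_Q]}\setminus\Omega$ that are not interior to a child of $Q$. Let $o_Q\in D_Q$ be the upper right corner of $Q[w_Q]$.
\smallskip

\noindent\textsc{Step 1:} \emph{The estimate \eqref{eq:goal} holds for $z_1,z_2\in D_Q$. Moreover, for each child $P$ of $Q$, the points $o_P$ and $o_Q$ are joined by a curve of length $\lesssim s_Q$ and cost $\lesssim\eps^{\alpha-1}s_Q^\alpha$.}

We use normalized coordinates. Let $g$ be the $\dist_\infty$-distance to the union of the blocks. By \eqref{eq:local}, $\dist(\cdot,\Omega)\ge\min\{g,5\eps\}$ on $Q[10\eps]$, and all the curves in this step stay in that set.

Suppose first that $\delta\coloneqq\|z_1-z_2\|\le\eps/2$, where we allow $z_1=z_2$. The points $z_i$ are not interior to any block. For each $i$ and each block $R$ with $\dist_\infty(z_i,R)\le3\eps$, choose $n\in\{(\pm1,0),(0,\pm1)\}$ such that
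\[
 \langle z_i-\zeta,n\rangle\ge\dist_\infty(z_i,R)\qquad\text{for all }\zeta\in R.
\]
No two of the chosen vectors are opposite. Otherwise two blocks, possibly equal, at distance less than $7\eps$ would have their intersection inside a strip of width $\delta$, contrary to \eqref{eq:blocks}. So there is $\xi\in\{(\pm1,\pm1)\}$ with $\langle\xi,n\rangle=1$ for all the chosen $n$. It follows that
\begin{equation}\label{eq:diagonal}
 g(z_i+t\xi)\ge\min\{g(z_i)+t,2\eps\}\qquad\text{for }0\le t\le\eps.
\end{equation}
The polygonal path through $z_1$, $z_1+2\delta\xi$, $z_2+2\delta\xi$ and $z_2$ therefore has cost $\lesssim\delta^\alpha/\alpha$.

For the other pairs we use the set $\Gamma=\{z\in\overline{Q[5\eps]}:g(z)=\eps\}$. By \eqref{eq:blocks}, enlarging each block by $\eps$ does not change the intersection pattern, so $\{g<\eps\}$ is a simple polygon of perimeter $\lesssim1$. The set $\Gamma$ is its boundary, with one arc around the far end of the stem removed if $Q\ne Q_0$. Hence any two points of $\Gamma$ are joined along $\Gamma$ at cost $\lesssim\eps^{\alpha-1}$.

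Every $z\in D_Q$ is joined to $\Gamma$ by a segment. If $g(z)\ge\eps$, move towards the nearest child until $g=\eps$. That child is within distance $15\eps$, so the cost is $\lesssim\eps^\alpha$. If $g(z)<\eps$, use \eqref{eq:diagonal} with $z_1=z_2=z$, and move in the direction $\xi$ until $g=\eps$. The cost is then $\lesssim\int_0^\eps(g(z)+t)^{\alpha-1}\,\d t\le\eps^\alpha/\alpha$. Thus
\[
 \rho(z_1,z_2)\lesssim\eps^{\alpha-1}+\eps^\alpha/\alpha\le A\eps^\alpha\qquad\text{for all }z_1,z_2\in D_Q,
\]
which gives \eqref{eq:goal} when $\delta>\eps/2$.

Finally, $o_Q\in\Gamma$, and $o_P\in D_Q$ satisfies $g(o_P)=\lambda\eps$. So the segment from $o_P$ to $\Gamma$ costs only $\lesssim\eps^\alpha$, and the second assertion follows.
\smallskip

\noindent\textsc{Step 2:} \emph{For $z_1,z_2\in Q\setminus\Omega$ we have $\rho(z_1,z_2)\lesssim As_Q^\alpha$.}

Let $Q=P_0\supset P_1\supset\cdots$ be the cells in $Q$ that contain $z_i$. Concatenate the curves from $o_{P_j}$ to $o_{P_{j+1}}$ given by Step 1. The total length is finite, and the total cost is
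\[
 \lesssim\eps^{\alpha-1}s_Q^\alpha\sum_{j\ge0}2^{-j\alpha}\lesssim\frac{\eps^{\alpha-1}}\alpha s_Q^\alpha.
\]
If the sequence of cells is infinite, this curve ends at $z_i$. If it stops at $P_j$, then $z_i\in D_{P_j}$, and we join $o_{P_j}$ to $z_i$ by Step 1. In both cases $\rho(o_Q,z_i)\lesssim As_Q^\alpha$.
\smallskip

\noindent\textsc{Step 3:} \emph{If $z\in Q\setminus\Omega$ and $t=\dist(z,\partial Q)>0$, then there is $\zeta\in\partial Q\setminus\Omega$ with $\|z-\zeta\|\le3t$ and $\rho(z,\zeta)\lesssim At^\alpha$.}

Let $\sigma$ be a side of $Q$ nearest to $z$, and let $P$ be the smallest cell that contains $z$ and meets $\sigma$. Then $P$ has a side on $\sigma$. If $t\ge s_P$, let $\zeta\in K$ be a corner of $P$ on $\sigma$, and apply Step 2 in $P$.

If $t<s_P$, then $z$ is in the half of $P$ adjacent to $\sigma$. Both children in this half meet $\sigma$, so $z$ lies in no child of $P$. Let $\zeta$ be the orthogonal projection of $z$ to $\sigma$. By \eqref{eq:local}, $\Omega\cap\partial P\subset T_P$. The stem runs perpendicularly from a side of $P$ to its centre, so $\zeta\in T_P$ would imply $z\in T_P\subset\Omega$. Hence $z,\zeta\in D_P$, and Step 1 applies.
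\smallskip

\noindent\textsc{Step 4:} \emph{Conclusion.}

Let $z_1\ne z_2$ be points of $Q_0\setminus\Omega$, and let $Q$ be the smallest cell containing both. If $z_i$ is interior to a child $P$ of $Q$, then $\dist(z_i,\partial P)\le\|z_1-z_2\|$. In that case we use Step 3 to replace $z_i$ by a point of $\partial P\setminus\Omega$. The resulting points lie in $D_Q$ at distance at most $7\|z_1-z_2\|$ from each other, so \eqref{eq:goal} follows from Step 1.

If one of the points is outside $Q_0$, the same replacement reduces us to the case where neither is interior to $Q_0$. Let $\delta=\|z_1-z_2\|$. Move both points radially to the curve $\{\|z\|_\infty=\max_i\|z_i\|_\infty+\delta\}$, and join them by the shorter arc of this curve. The three pieces have length $\lesssim\delta$. Since $\Omega\subset Q_0$, the cost is $\lesssim\delta^\alpha/\alpha$.
\end{proof}

\begin{proof}[Proof of (iii)]
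Let $u\in L^{1,p}(\Omega)$. Put $G_Q=H_Q\cup H_{\hat Q}$ for $Q\ne Q_0$, and $G_{Q_0}=H$. Let $m_Q$ be the mean of $u$ over $H_Q$, and let $\mathcal E_Q=\|\nabla u\|_{L^p(G_Q)}$. We have $|G_Q|\approx|H_Q|\approx s_Qw_Q$. The sets $G_Q$ have bounded overlap, so
\begin{equation}\label{eq:overlap}
 \|(\mathcal E_Q)_Q\|_{\ell^p}\lesssim\|\nabla u\|_{L^p(\Omega)}.
\end{equation}

Cover each bar of $G_Q$ by squares of side $w_Q$ contained in it. We can do this with bounded overlap, and so that any two of the squares are joined by a chain of distinct squares in which consecutive ones overlap in area $\gtrsim w_Q^2$. By the Poincar\'e inequality on squares, the means of $u$ over any two of them differ by
\[
 \lesssim w_Q^{-1}\int_{G_Q}\|\nabla u\|\le w_Q^{-1}|G_Q|^{1-1/p}\mathcal E_Q.
\]
Using the Poincar\'e inequality once more on each square, we get
\begin{equation}\label{eq:poincare}
 \|u-m_Q\|_{L^p(G_Q)}\lesssim(w_Q+w_Q^{-1}|G_Q|)\,\mathcal E_Q\lesssim s_Q\mathcal E_Q.
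\end{equation}

The set $G_Q$ is a polygon with sides parallel to the axes, and its non-adjacent sides are at least $w_Q$ apart. After scaling by $1/w_Q$, it is thus a Lipschitz domain with absolute local constants. The usual extension by local reflections and a partition of unity (compare \cite[Chapter VI]{St}) is then bounded on $W^{1,p}$ by an absolute constant. Applying it to $u-m_Q$ and using \eqref{eq:poincare}, we obtain a function $v_Q$ on $\R^2$, depending linearly on $u$, such that $v_Q=u$ on $G_Q$ and
\begin{equation}\label{eq:vQ}
 \|\nabla v_Q\|_{L^p(\R^2)}+w_Q^{-1}\|v_Q-m_Q\|_{L^p(\R^2)}\lesssim\eps^{-1}\mathcal E_Q.
\end{equation}

Let $Q^*=Q[2w_Q]$. Choose Lipschitz functions $0\le\psi_Q\le1$ with $\psi_Q=1$ on $Q[w_Q]$, $\psi_Q=0$ outside $Q^*$ and $\|\nabla\psi_Q\|\lesssim1/w_Q$. For $Q\ne Q_0$ put $\varphi_Q=\psi_Qv_Q+(1-\psi_Q)v_{\hat Q}$. The support of $\nabla\psi_Q$ has area $\lesssim|H_{\hat Q}|$, and \eqref{eq:poincare} gives $|m_Q-m_{\hat Q}|\,|H_{\hat Q}|^{1/p}\lesssim s_Q\mathcal E_Q$. Together with \eqref{eq:vQ}, this yields
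\begin{equation}\label{eq:phiQ}
 \|\nabla\varphi_Q\|_{L^p(\R^2)}\lesssim\eps^{-1}(\mathcal E_Q+\mathcal E_{\hat Q}).
\end{equation}
Define
\[
 U_n\coloneqq v_{Q_0}+\sum_Q\psi_Q(v_Q-v_{\hat Q}),
\]
where the sum runs over the cells of generations $1,\dots,n$. For the children $P$ of a cell $Q$, the sets $P^*$ are disjoint and lie in $Q[w_Q]$. So the sum telescopes: $U_n(z)=\varphi_Q(z)$, where $Q$ is the smallest cell in the sum with $z\in Q^*$, and $U_n(z)=v_{Q_0}(z)$ if there is no such cell. By \eqref{eq:overlap}, \eqref{eq:vQ} and \eqref{eq:phiQ},
\[
 \|\nabla U_n\|_{L^p(\R^2)}\lesssim\eps^{-1}\|\nabla u\|_{L^p(\Omega)}.
\]
For $n'>n$, the functions $U_{n'}$ and $U_n$ differ only on the sets $Q^*$ of generation $n+1$, where $U_n=v_{\hat Q}$. The same estimates therefore bound $\|\nabla U_{n'}-\nabla U_n\|_{L^p}$ by a multiple of the $\ell^p$-norm of the $\mathcal E_Q$ of generation at least $n$. Hence $U_n$ converges in $W^{1,p}_{\mathrm{loc}}$ if $p<\infty$. If $p=\infty$, the $U_n$ are uniformly Lipschitz and stabilize at each point of the dense set $\R^2\setminus K$, so they converge locally uniformly. In both cases the limit $U$ satisfies the same gradient bound.

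Let $z\in\Omega$. Since $z\notin K$, there is a smallest cell $Q$ with $z\in Q^*$. By \eqref{eq:local}, $z\in H_Q\cup T_Q$, so $v_Q(z)=u(z)$. If $\psi_Q(z)<1$, then $z\in T_Q\subset G_{\hat Q}$, and so $v_{\hat Q}(z)=u(z)$ as well. Thus $U=u$ on $\Omega$, which proves the assertion for $L^{1,p}$.

Finally, let $u\in W^{1,p}(\Omega)$. The function $U-v_{Q_0}$ vanishes outside $[-2,2]^2$. So the Poincar\'e inequality and \eqref{eq:vQ} give $\|U-m_{Q_0}\|_{L^p(\R^2)}\lesssim\eps^{-1}\|\nabla u\|_{L^p(\Omega)}$. Also $|m_{Q_0}|\le\eps^{-1}\|u\|_{L^p(\Omega)}$, because $|H|\ge\eps$. Fix $\psi\in C_c^\infty(\R^2)$ equal to $1$ on $Q_0$. Then $U-m_{Q_0}+m_{Q_0}\psi$ is the required extension in $W^{1,p}(\R^2)$.
\end{proof}

\subsection{Choice of the thickness}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Let $c_4\ge1$ be an absolute constant that works in parts (ii) and (iii) of Example \ref{ex:tree}. Part (2) of the theorem follows by taking $\eps=c_4/\Lambda$.

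For part (1), the choice $\eps=1/100$ shows that domains satisfying \eqref{eq:curve} exist whenever $C\ge200c_4/(2-p)$. Now put $N=(3c_4)^2$ and $\eps=N\Theta(p,C)$. If $\eps>1/100$, then any bounded domain has $\dimH(\partial\Omega)\ge1\ge2-100N\Theta(p,C)$, and there is nothing to prove.

Otherwise, let $\Omega$ be the domain of Example \ref{ex:tree}. We have $1/\eps\le C/N$. Moreover,
\[
 \frac{\eps^{1-p}}{2-p}\le N^{1-p}C\le\frac C{\sqrt N}\quad\text{if }p\ge\frac32,
 \qquad
 \frac{\eps^{1-p}}{2-p}\le\frac2\eps\le\frac{2C}N\quad\text{if }p\le\frac32.
\]
So by (ii), $\Omega$ satisfies \eqref{eq:curve} with the constant $3c_4C/\sqrt N=C$. By (i), $\dimH(\partial\Omega)\ge2-40N\Theta(p,C)$.
\end{proof}

\end{document}
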